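\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\DeclareMathOperator{\E}{E}
\newcommand{\GA}{\texttt{GA}}
\newcommand{\SA}{\texttt{SA}}
\newcommand{\BFA}{\texttt{BFA}}
\newcommand{\dcup}{\mathbin{\dot\cup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Analysis of Clarkson's Algorithm\\ for Violator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarkson's algorithm reduces a large optimization problem to small ones by
two stages of random sampling. Brise and G\"artner proved that, in any
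violator space, both stages remain efficient if no sample is ever rejected.
Their proof constructs an auxiliary violator space for each stage.

We give a short, self-contained proof that uses no auxiliary space.
$(a)$~For the first stage, we bound each round separately, by looking at a
single basis. $(b)$~For the second stage, we read off the expected number of
rounds from the logarithm of a single inequality. The algorithms are
unchanged, degenerate spaces are allowed, and the bounds are obtained in full.

\medskip\noindent
\textbf{Keywords:} Clarkson's Algorithm, Violator Space, Sampling Lemma,
Multiplicative Weights
\end{abstract}

\section{Introduction}

\paragraph{Clarkson's algorithm.}
A linear program with few variables and many constraints can be solved by
solving a random subprogram, finding the constraints that its solution
violates, and trying again. Clarkson \cite{Cla} gave two ways of learning from
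the violators. His first stage adds them to the subprogram, and his second
stage doubles their weight in later samples. Both stages reject a sample if it
has too many violators. Such a test is also found in recent variants, for
example in \cite{AKZ}.

\paragraph{Violator spaces.}
G\"artner, Matou\v{s}ek, R\"ust, and \v{S}kovro\v{n} \cite{GMRS} showed that
the method needs only two axioms, those of a \emph{violator space}. For the
narrower class of LP-type problems, G\"artner and Welzl \cite{GW} had removed
the test from the first stage. Brise and G\"artner \cite{BG} removed it from
both stages, for all violator spaces, and called the resulting procedures the
\emph{German} and the \emph{Swiss Algorithm}. For $n$ constraints and
combinatorial dimension $d$, their main result says the following. The German
Algorithm solves at most $d+1$ subproblems, of expected size $O(d\sqrt n)$
\cite[Theorems 3.5 and 3.6]{BG}. The Swiss Algorithm solves an expected number
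of $O(d\ln n)$ subproblems, of size $O(d^2)$ \cite[Theorem 3.12]{BG}. We
reprove the two parts as Theorems~\ref{thm:ga} and~\ref{thm:sa}. The separate
result of \cite{BG} on hypercube partitions is not treated here.

\paragraph{The German Algorithm (\GA).}
This algorithm samples only once, so after the first round its working set is
no longer uniformly distributed. In \cite{GW,BG} the difficulty is met by
encoding the entire run as a new, composite problem. One then has to verify
the axioms for that problem, identify its violators, and bound its dimension
by finding a small set that reproduces the run.

We omit all three steps. Call an element $h$ of a set $Q$ relevant for round
$i+1$ if it is a violator in that round of the run started from
$Q\setminus\{h\}$. The point is that one basis, taken from the run started
from $Q$, contains all these elements and has room for only $d-i$ of them
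(Lemma~\ref{lem:count}). This bounds the number of rounds, and it gives an
estimate for each individual round whose sum is the bound of \cite{GW,BG}.

\paragraph{The Swiss Algorithm (\SA).}
The analysis in \cite{BG} builds a violator space on copies of the constraints
and passes to a version of the algorithm that never stops. It then solves a
recurrence for the expected weight, deduces a tail estimate, and sums the
tail. We keep Clarkson's comparison between the weight of a basis and the
total weight, but we take logarithms before we take expectations. What comes
out is a linear inequality for the expected number of rounds itself, and the
steps just listed are not needed.

\paragraph{Earlier ideas.}
The tools of Section~\ref{sec:pre} are known, and we prove them only to make
the argument complete. Two ingredients of Lemma~\ref{lem:count} also occur
within the composite construction \cite{GW}, \cite[Lemma 3.2 and Claim
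3.4]{BG}: a later basis meets every earlier set of violators, and runs with
equal violators proceed in parallel. For the second stage, logarithmic
potentials are standard in the study of multiplicative weights \cite{FS,AHK}.
Our summation up to a random time is Wald's argument \cite{Wald}, which Young
\cite{Young} has combined with such potentials in another setting. Our
contribution is the shorter route from these ideas to the two theorems.

\section{Prerequisites}\label{sec:pre}

Throughout, $H$ is a set of $n$ \emph{constraints}. We write $F+h$ for
$F\cup\{h\}$ and $F-h$ for $F\setminus\{h\}$.

\subsection{The Sampling Lemma}

As in \cite{BG}, we picture a box of slips, each of which names a constraint.
Let $\mu_h$ be the number of slips that name $h$, and put
$\mu(F):=\sum_{h\in F}\mu_h$. An \emph{$r$-sample} is the set of constraints
named by $r$ slips drawn uniformly at random without replacement. If there is
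one slip per constraint, this is a uniformly random $r$-subset of $H$.

We use the following form of the Sampling Lemma \cite{GW}. Its proof is a
backwards analysis in the sense of Seidel \cite{Sei}. It has been noted in
\cite{CGLS} that the argument does not require a violator space.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $\W:2^H\to2^H$ be a mapping such that every $Q\subseteq H$ is disjoint
from $\W(Q)$ and has at most $k$ elements $h$ with $h\in\W(Q-h)$. If $R$ is an
$r$-sample from a box of $m>r$ slips, then
\[
  \E[\mu(\W(R))]\le k\,\frac{m-r}{r+1}.
\]
\end{lemma}

\begin{proof}
Draw one more slip, and let $h$ be the constraint it names. All slips of
$\W(R)$ are among the $m-r$ that were left, so
\[
  \Pr[h\in\W(R)]=\frac{\E[\mu(\W(R))]}{m-r}.
\]
Now condition on the unordered set of the $r+1$ slips. This fixes $Q:=R+h$,
and each of the slips is equally likely to be the last. If $h\in\W(R)$, then
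$h\notin R$. Hence only one of these slips names $h$, and $h\in\W(Q-h)$. At
most $k$ slips fit this description, so $\Pr[h\in\W(R)]\le k/(r+1)$.
\end{proof}

\subsection{Violator Spaces}

\begin{definition}[\cite{GMRS}]
A mapping $\V:2^H\to2^H$ makes $(H,\V)$ a \emph{violator space} if the
following hold for all $F\subseteq G\subseteq H$.
\begin{center}
\begin{tabular}{ll}
Consistency: & $G\cap\V(G)=\emptyset$.\\
Locality: & If $G\cap\V(F)=\emptyset$, then $\V(G)=\V(F)$.
\end{tabular}
\end{center}
A \emph{basis of $G$} is an inclusion-minimal $B\subseteq G$ with
$\V(B)=\V(G)$. The \emph{combinatorial dimension} is the largest size of a
basis of any $G\subseteq H$.
\end{definition}

From now on, $(H,\V)$ is a violator space of combinatorial dimension at most
$d$, where $d\ge1$ is an integer. (In dimension zero no set has a violator,
and there is nothing to compute.)

\begin{lemma}[Observation 22 of \cite{GMRS}]\label{lem:hit}
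Let $F\subseteq G\subseteq H$, and let $B$ be a basis of $G$. If $\V(F)$ meets
$G$, then it meets $B$.
\end{lemma}

\begin{proof}
Suppose that $\V(F)$ misses $B$. By consistency, $F\cup B$ is then disjoint
from $\V(F)$, and also from $\V(B)=\V(G)$. Using locality twice, we get
$\V(F)=\V(F\cup B)=\V(B)=\V(G)$. So $\V(F)$ misses $G$.
\end{proof}

\begin{corollary}\label{cor:extreme}
If $h\in G$ and $h\in\V(G-h)$, then $h$ lies in every basis of $G$. In
particular, Lemma~\ref{lem:sampling} applies to $\W=\V$ with $k=d$.
\end{corollary}

\begin{proof}
By consistency, $\V(G-h)\cap G=\{h\}$. Apply Lemma~\ref{lem:hit}.
\end{proof}

\section{Clarkson's Algorithm Revisited}

The task is to find a basis of $H$. The algorithm \GA{} hands its subproblems
to \SA, which in turn hands them to a brute force algorithm \BFA.

The subproblem on $G\subseteq H$ has the mapping $\V|_G(F):=\V(F)\cap G$,
which inherits both axioms. For $B\subseteq F\subseteq G$, in either space,
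$B$ and $F$ have the same violators exactly when $F\cap\V(B)=\emptyset$. Thus
subsets of $G$ keep their bases, and the dimension is still at most $d$.

Both algorithms stop when they hold a basis $B$ of some subset with
$\V(B)=\emptyset$. Since $\V(H)=\emptyset$, such a $B$ is a basis of $H$. So
it remains to bound the number and the size of the subproblems. We assume that
the sample size $r$ is less than $n$. Otherwise $H$ is itself small enough,
and is handed on in a single call.

\subsection{The German Algorithm (\GA)}

\begin{algorithm}[H]
$r\leftarrow\lfloor d\sqrt{n/2}\rfloor$\;
$G\leftarrow$ a uniformly random $r$-subset $R$ of $H$\;
\Repeat{$\V(B)=\emptyset$}{
  $B\leftarrow\SA(G,\V|_G)$\;
  $G\leftarrow G\cup\V(B)$\;
}
\Return{$B$}
\caption{\GA$(H,\V)$}
\end{algorithm}

\begin{definition}
For any set $R\subseteq H$, let $R_0:=R$ and $R_{j+1}:=R_j\cup\V(R_j)$.
\end{definition}

As $\V(B)=\V(G)$ in every round, round $i+1$ begins with $G=R_i$, whichever
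bases are returned by \SA. The next lemma involves no randomness.

\begin{lemma}\label{lem:count}
Let $Q\subseteq H$ and $0\le i\le d$. At most $d-i$ elements $h\in Q$ satisfy
$h\in\V((Q-h)_i)$.
\end{lemma}

\begin{proof}
Fix a basis $B$ of $Q_i$. Let $h$ be any such element, and put $R:=Q-h$. It
suffices to show that $h\in B$ and that $|B\cap Q|\le d-i$.

By consistency, $h\notin R_i$. For $j<i$ we therefore have $h\notin\V(R_j)$,
and locality gives $\V(R_j+h)=\V(R_j)$. By induction, $Q_j=R_j+h$ for all
$j\le i$. In particular $h\in\V(R_i)=\V(Q_i-h)$, so $h\in B$ by
Corollary~\ref{cor:extreme}. We also obtain the disjoint union
\[
  Q_i=Q\dcup\V(R_0)\dcup\cdots\dcup\V(R_{i-1}).
\]
None of the last $i$ parts is empty, since $\V(R_j)=\emptyset$ would force
$R_i=R_j$ and thus $\V(R_i)=\emptyset$. By Lemma~\ref{lem:hit} with $F=R_j$
and $G=Q_i$, each of these parts contains an element of $B$. This leaves at
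most $d-i$ elements of $B$ for $Q$.
\end{proof}

\begin{theorem}\label{thm:ga}
The algorithm \GA{} finds a basis of $H$ with at most $d+1$ calls to \SA. For
any sample size $r<n$, the expected number of constraints in the largest call
is at most
\[
  r+\binom{d+1}{2}\frac{n-r}{r+1}.
\]
For $r=\lfloor d\sqrt{n/2}\rfloor$, this is at most
$(2d+1)\sqrt{n/2}=O(d\sqrt n)$.
\end{theorem}

\begin{proof}
The set $\V(R_i)$ is always disjoint from $R$. So by Lemma~\ref{lem:count}, the
Sampling Lemma applies to $\W(R):=\V(R_i)$ with $k=d-i$. With one slip per
constraint, it yields
\begin{equation}\label{eq:round}
  \E[\,|\V(R_i)|\,]\le(d-i)\,\frac{n-r}{r+1},\qquad 0\le i\le d.
\end{equation}
The case $i=d$ shows that $\V(R_d)=\emptyset$ for every $r$-subset $R$. Hence
there are at most $d+1$ rounds, and every call is made on a subset of
$R_d=R\cup\V(R_0)\cup\dots\cup\V(R_{d-1})$. Summing \eqref{eq:round} over
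$i<d$ gives the first bound. If $r\le d\sqrt{n/2}<r+1$, its two terms are at
most $d\sqrt{n/2}$ and $(d+1)\sqrt{n/2}$.
\end{proof}

\subsection{The Swiss Algorithm (\SA)}

\begin{algorithm}[H]
$r\leftarrow 2d^2$\;
$\mu_h\leftarrow1$ for every $h\in H$\;
\Repeat{$\V(B)=\emptyset$}{
  $R\leftarrow$ an $r$-sample from the box with multiplicities $\mu$\;
  $B\leftarrow\BFA(R,\V|_R)$\;
  double $\mu_h$ for every $h\in\V(B)$\;
}
\Return{$B$}
\caption{\SA$(H,\V)$}
\end{algorithm}

\medskip
Let $T$ be the number of rounds, which for now may be infinite. For $j\le T$,
let $\varepsilon_j$ be the fraction $\mu(\V(R))/\mu(H)$ of the slips that get
doubled in round $j$. For $j>T$, put $\varepsilon_j:=0$. Round $j$ thus
multiplies $\mu(H)$ by $1+\varepsilon_j\le e^{\varepsilon_j}$. Given any
outcome of the earlier rounds for which round $j$ takes place,
Corollary~\ref{cor:extreme} and the Sampling Lemma bound the conditional
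expectation of $\varepsilon_j$ by $d/r$. Hence
\begin{equation}\label{eq:eps}
  \E[\varepsilon_j]\le\frac dr\,\Pr[T\ge j].
\end{equation}

\begin{theorem}\label{thm:sa}
For any sample size $r$ with $d^2/\ln2<r<n$, the number of rounds of \SA{}
satisfies
\[
  \E[T]\le\frac{d\ln n+\ln2}{\ln2-d^2/r}.
\]
In particular, for $r=2d^2$, the algorithm finds a basis of $H$ with an
expected number of at most $5.2\,d\ln n+3.6$ calls to \BFA, each on at most
$2d^2$ constraints.
\end{theorem}

\begin{proof}
Fix a basis $B^*$ of $H$ and an integer $t\ge1$, and let $N:=\min(T,t)$. By
Lemma~\ref{lem:hit} with $G=H$, every round that has a violator doubles
$\mu_b$ for some $b\in B^*$. So after round $N$,
\begin{equation}\label{eq:chain}
  2^{N-1}\le\prod_{b\in B^*}\mu_b\le\mu(H)^d
  \le\bigl(n\,e^{\varepsilon_1+\dots+\varepsilon_t}\bigr)^d.
\end{equation}
Take logarithms and then expectations. Using \eqref{eq:eps} and
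$\sum_{j=1}^t\Pr[T\ge j]=\E[N]$, we get
\[
  (\E[N]-1)\ln2\le d\ln n+\frac{d^2}{r}\,\E[N].
\]
Solving for $\E[N]$ gives the stated bound with $N$ in place of $T$. As
$t\to\infty$, $\E[N]$ increases to $\E[T]$.
\end{proof}

\begin{remark}
The tail estimate of \cite{BG} was not needed, but their argument for it is
quickly recovered. By conditioning on one round at a time, the random variable
$M:=n\prod_{j=1}^t(1+\varepsilon_j)$ has expectation at most $n(1+d/r)^t$. If
$T>t$, then each of the first $t$ rounds has a violator, so $2^t\le M^d$ as in
\eqref{eq:chain}. Markov's inequality gives
$\Pr[T>t]\le n(1+d/r)^t\,2^{-t/d}$.
\end{remark}

\section{Conclusion}

Both stages of Clarkson's algorithm can be analyzed inside the given violator
space, with no sample being rejected. Apart from the Sampling Lemma, the
analysis rests on the fact that a basis of a set meets each group of violators
found within that set. In the German Algorithm the groups are disjoint, so
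every round takes up one of the $d$ places in a basis. In the Swiss Algorithm
they may overlap, and every round but the last at least doubles the product of
the weights of a basis.

\end{document}
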